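\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\tE}{\widetilde E}
\newcommand{\tF}{\widetilde F}
\newcommand{\tK}{\widetilde K}

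\begin{document}

\begin{center}
{\bf\Large The Elliptic Quantum Toroidal Realization of the\\[1mm]
Jordan Quiver $W$-Algebra from a One-Box Rule}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Konno and Oshima that the elliptic quantum
toroidal algebra $U_{q,t,p}(\gl_{1,tor})$ realizes the Kimura--Pestun $W$-algebra of the
Jordan quiver. Its combinatorial content is reduced to one elementary rule, which says how
the sum of the hook weights of a Young diagram changes when a box is added. This rule gives
the intertwining property of the type I vertex operator with its explicit normalization,
the generating function of the $W$-algebra, and the 5d and 6d $\mathcal N=2^*$ instanton
partition functions of every rank.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the passage from the elliptic quantum toroidal
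algebra $\cU_{q,t,p}=U_{q,t,p}(\gl_{1,tor})$ to the $W$-algebra
$W_{p,p^*}(\Gamma(\widehat A_0))$ which Kimura and Pestun attached to the Jordan quiver
\cite{KP}. This connection is the main result of Konno and Oshima \cite{KO}. It consists of
the following statements.
\begin{itemize}
\item[a)] An explicit vertex operator
$\Phi(u):\F^{(1,N+1)}_{-uv}\to\F^{(0,1)}_u\otimes\F^{(1,N)}_v$ intertwines the action of
$\cU_{q,t,p}$ (Theorem \ref{thm:Phi}).
\item[b)] The level $(1,N)$ currents are the screening currents of the $W$-algebra, and
the product $T(u)=\Phi^*(u)\Phi(u)$ with the shifted inverse $\Phi^*(u)$ is its
generating function (Proposition \ref{prop:scr} and Theorem \ref{thm:T}).
\item[c)] The vacuum expectation value and the trace of $T(u_1)\cdots T(u_M)$ are the
instanton partition functions of the 5d and 6d $\mathcal N=2^*$ $U(M)$ theories
(Theorems \ref{thm:TT} and \ref{thm:inst}).
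\end{itemize}

Two routes to a) are available. The first is the direct computation of Awata, Feigin and
Shiraishi \cite{AFS} for $p=0$, extended to the elliptic case in
\cite[\S3.2.1 and Appendix D]{KO}. There each relation is checked by manipulating products
over the rows of a diagram, with separate recursions for the normalizing factors
$c_\la(p)$, $c'_\la(p)$, $N_\la(p)$, $N'_\la(p)$. For $p=0$, Bourgine et al.\ \cite{BFHMZ}
recast this route in a rescaled basis, using residues and recursion formulas for the
Nekrasov function. The second route first constructs an intertwiner for the vector
representation and then takes a regularized semi-infinite composition. It is due to Awata
et al.\ \cite{AKMMSZ}, and to Cheewaphutthisakun and Kanno \cite{CK} in the elliptic case.
To go from a) to b) and c), Konno and Oshima use a further combinatorial identity, taken
from \cite{AK}. For other constructions of vertex operators and affine $qq$-characters see
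\cite{KS,Zen}.

Our proof rests on two observations.
\begin{itemize}
\item[1)] Every normalizing factor is a multiplicative function of the polynomial
$H_\la=\sum_{\Box\in\la}q^{a(\Box)}t^{\ell(\Box)+1}$. The matrix elements for adding and
removing a box are multiplicative functions of two polynomials $U$ and $L$, which record
the rows above and below that box.
\item[2)] Adding the box changes $H_\la$ by $(t/q)U+\bar L$, where the bar inverts $q$
and $t$.
\end{itemize}
So the products never have to be rearranged. Each of the two scalar equations behind a)
follows from the linear identity 2) in one line, including its dependence on $p$. We prove
2) for a pair of diagrams (Lemma \ref{lem:box}), and in this form it also contains the
identity needed for b) and c). We use no vector representation, no infinite tensor product,
no theta function identity beyond $\theta_p(z)=-z\theta_p(1/z)$, and no result on
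intertwiners at $p=0$.

Several ingredients are borrowed. The operators and the statements are those of \cite{KO}.
Writing a commutator as the difference of two expansions of a rational function is the
method of \cite{AFS}, and our rational function is the function $\mathcal Y_\la$ of
\cite{BFHMZ}. The calculus of characters is standard in instanton counting; see
\cite{KP,KN} for its use with vertex operators. One-box recursions for the whole Nekrasov
function appear in \cite{KMZ,BFHMZ}, and the grouping of columns in Lemma \ref{lem:box}
goes back to Macdonald \cite{Mac}. What we add is the use of a single additive rule for
\emph{half} of the Nekrasov character, which is what the elliptic normalization depends on,
to obtain all of a), b) and c).

In \S2 we recall the algebra and fix notation. In \S3 we describe the two representations
and prove the one-box rule. Statement a) is proved in \S4, b) in \S5, and c) in \S\S5--6.
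A remark in \S\ref{sec:gen} corrects two constants of \cite{KO}. These sections use only the
explicit formulas for the representations. Appendix \ref{app} deduces from the well-known
case $p=0$ that these formulas define modules, so that no result of \cite{KO} is assumed.

\section{The Elliptic Quantum Toroidal Algebra}

Let $q,t\in\C^*$ be generic, so that $q^at^b\ne1$ for integers $(a,b)\neq(0,0)$. Set
\[
q_1=q,\quad q_2=t^{-1},\quad q_3=t/q,\quad \gamma=q_3^{1/2},\quad
\kappa_m=\prod_{k=1}^3(1-q_k^m)=-\kappa_{-m},\quad \delta(z)=\sum_{n\in\Z}z^n,
\]
and $\theta_p(z)=(z;p)_\infty(p/z;p)_\infty$.

\subsection{Definition}

We write $C$ for the central element called $\gamma$ in \cite{KO}, and rescale the currents
used there as
\[
E(z)=x^+(C^{-1/2}z),\qquad F(z)=x^-(C^{1/2}z),\qquad K^\pm(z)=\psi^\pm(C^{\pm1/2}z).
\]
Put $p^*=pC^{-2}$, $D_m=(1-p^{*m})/(1-p^m)$, $G^\pm(z)=\prod_k(1-q_k^{\pm1}z)$ and
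$g(z;s)=\exp\sum_{m>0}\frac{\kappa_m}{m}\frac{s^mz^m}{1-s^m}$.
Normal ordering puts the modes $\al_m$ with $m>0$ on the right.

\begin{df}[\cite{KO}]\label{def:U}
The algebra $\cU_{q,t,p}$ over $\C[[p]]$ has generators $\al_m$ $(m\ne0)$, the coefficients
of $E(z)$ and $F(z)$, and invertible central elements $C^{1/2},\psi_0^\pm$. With
\[
K^+(z)=\psi^+_0\,\no{\exp\sum_{m\ne0}\frac{\al_mz^{-m}}{1-p^m}}\,,\qquad
K^-(z)=\psi^-_0\,\no{\exp\sum_{m\ne0}\frac{p^m\al_mz^{-m}}{1-p^m}}\,,
\]
the relations are
\begin{gather}
[\al_m,\al_n]=-\frac{\kappa_m}{m}\frac{1-C^{-2m}}{D_m}\delta_{m+n,0},\label{r1}\\
[\al_m,E(z)]=-\frac{\kappa_m}{m}\frac{C^{-2m}}{D_m}z^mE(z),\qquad
[\al_m,F(z)]=\frac{\kappa_m}{m}z^mF(z),\label{r2}\\
[E(z),F(w)]=\frac{(1-q_1)(1-q_2)}{1-q_1q_2}
\bigl(\delta(C^{-2}z/w)K^+(w)-\delta(z/w)K^-(w)\bigr),\label{r3}\\
\operatorname{Sym}\,z_1^3G^\pm(z_2/z_1)\,J^\pm_2=0,\qquad
\operatorname{Sym}\Bigl(\frac{z_2}{z_3}+\frac{z_2}{z_1}-\frac{z_1}{z_2}-\frac{z_3}{z_2}\Bigr)J^\pm_3=0.
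\label{r4}
\end{gather}
Here $\operatorname{Sym}$ symmetrizes in the $z_i$, and
\[
J^+_n=\prod_{i<j}g(z_j/z_i;p^*)\,E(z_1)\cdots E(z_n),\qquad
J^-_n=\prod_{i<j}g(z_j/z_i;p)^{-1}F(z_1)\cdots F(z_n).
\]
\end{df}

We need the Drinfeld comultiplication only when $C=1$ on the first tensor factor. Then both
factors have the same nome $p$, and
\begin{equation}\label{cop}
\Delta E(z)=1\otimes E(z)+E(z)\otimes K^-(z),\qquad
\Delta F(z)=F(z)\otimes1+K^+(z)\otimes F(z).
\end{equation}
The central elements are group-like and $\Delta\al_m=\al_m\otimes1+1\otimes\al_m$, that is,
$\Delta K^\pm(z)=K^\pm(z)\otimes K^\pm(z)$.

\subsection{Characters}\label{sec:char}

From now on $p^*=p/q_3$, except in Appendix \ref{app}. A \emph{character} is a rational
function $X$ over $\mathbb Q$ in $q,t,p$, the spectral variables, and in \S6 one more
variable $Q$. We write $X^{(m)}$ for the result of raising every variable to the $m$-th
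power, and $\bar X=X^{(-1)}$. Define
\[
\La[X]=\exp\Bigl(-\sum_{m>0}\frac{X^{(m)}}m\Bigr),\qquad\qquad
\La\Bigl[\sum_an_aa\Bigr]=\prod_a(1-a)^{n_a}.
\]
The first formula is used when it gives a power series in $p$, in $Q$, or in a ratio of
spectral variables. The second is used for a finite sum over monomials $a\ne1$ with
$n_a\in\Z$. When both apply, the first is an expansion of the second. In all cases
$\La[X+X']=\La[X]\La[X']$.

For a finite sum $X=\sum n_aa$ put $\rk X=\sum n_a$, $\det X=\prod a^{n_a}$ and
$\theta_p[X]=\prod\theta_p(a)^{n_a}$. With $\tau=p/(1-p)$ we have
$\La[\tau a]=(pa;p)_\infty$, and
\begin{equation}\label{inv}
\La[X]=(-1)^{\rk X}\det X\cdot\La[\bar X],\qquad
\theta_p[X]=\La[X]\,\La[\tau(X+\bar X)].
\end{equation}
All the dependence on $p$ in \S4 is carried by the two multiplicative functions
\[
\rho^+[X]=\La[(q_3-1)\tau X],\qquad \rho^-[X]=\La[(q_3^{-1}-1)\tau\bar X].
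\]
By their definition and \eqref{inv},
\begin{equation}\label{rho}
\rho^\pm[-\bar X/q_3]=\rho^\mp[X],\qquad
\theta_p[(q_3-1)X]=\La[(q_3-1)X]\,\rho^+[X]\,\rho^-[X].
\end{equation}

Suppose that $X$ is free of $z$ and all $n_a\ge-1$. Then the rational function $\La[X/z]$
is a Laurent polynomial in $z$ plus $\sum_{n_a=-1}\La[1+X/a]/(1-a/z)$. Hence its expansions
at $z=\infty$ and $z=0$ differ by
\begin{equation}\label{res}
\La[X/z]_\infty-\La[X/z]_0=\sum_{a:\,n_a=-1}\delta(a/z)\,\La[1+X/a].
\end{equation}

\noindent{\it Conventions.}
Operator identities are identities of matrix elements. As in Definition \ref{def:U}, we
compute with series in $p$. In \S4.1, the factors $\rho^\pm[X/z]$ and the matrix elements of
normally ordered products lie in $\C[z^{\pm1}][[p]]$, so they may be multiplied by delta
functions. All the scalar factors we obtain are explicit products, and the identities extend
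to generic complex $p$ with $|p|,|p^*|<1$ by analytic continuation. Sums over partitions are
formal and are understood term by term.

\section{Representations}

\subsection{The level $(1,N)$ representation}\label{sec:hor}

Let $\F=\C[\al_{-1},\al_{-2},\dots]$ be the Fock space of \eqref{r1} with $C=\gamma$. Put
\begin{equation}\label{PD}
P=(1-q_1)(1-q_2),\qquad D=\frac{1-p^*}{1-p}=1+(1-q_3^{-1})\tau .
\end{equation}
Then $\bar P=q_3P$ and $\bar D=q_3D$. For a character $X$ define
\[
V[X]=\no{\exp\sum_{m\ne0}b_mX^{(-m)}}\,,\qquad b_m=\frac{D^{(m)}}{\kappa_m}\al_m .
\]
Relation \eqref{r1} becomes the first formula below, and the second follows from it:
\begin{equation}\label{wick}
[b_m,b_n]=-\frac{D^{(m)}}{mP^{(m)}}\delta_{m+n,0},\qquad
V[X]\,V[X']=\La\bigl[D\bar XX'/P\bigr]\,V[X+X'].
\end{equation}
Set $\tE(z)=V[Pz/\bar D]$ and $\tF(z)=V[-Pz]$, that is,
\[
\tE(z)=\no{\exp\Bigl(-\sum_{m\neq0}\frac{\al_mz^{-m}}{1-q_3^{-m}}\Bigr)}\,,\qquad
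\tF(z)=\no{\exp\sum_{m\neq0}\frac{D^{(m)}\al_mz^{-m}}{1-q_3^{-m}}}\,.
\]
For $N\in\Z$ and $v\in\C^*$, the module $\F^{(1,N)}_v$ of \cite[\S3.1]{KO} is $\F$ with
\[
E(z)=\gamma^N\vep(z)\tE(z),\qquad F(z)=\vep(z)^{-1}\tF(z),\qquad
\psi_0^\pm=\gamma^{\mp N},\qquad \vep(z)=v(\gamma/z)^N .
\]
By \eqref{PD} we have $K^-(z)=\gamma^N\tK^-(z)$ with $\tK^-(z)=\no{\tE(z)\tF(z)}$.
The currents of $\F^{(1,N+1)}_{-uv}$ act on the same space as
\begin{equation}\label{prime}
E'(z)=-\frac{q_3u}{z}E(z),\qquad F'(z)=-\frac{z}{\gamma u}F(z).
\end{equation}

\subsection{The level $(0,1)$ representation}\label{sec:ver}

We identify the box $(i,j)$ with its content $x=q_1^{j-1}q_2^{i-1}$. For a partition $\la$,
let $A(\la)$ and $R(\la)$ be its sets of addable and removable boxes, $\ell(\la)$ its length,
$\la'$ its conjugate, and $n(\la)=\sum(i-1)\la_i$. Put $x_j=q_1^{\la_j}q_2^{j-1}$ and
\begin{equation}\label{S}
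S_\la=(1-q_2)\sum_{j\ge1}x_j=\sum_{x\in A(\la)}x-q_3^{-1}\sum_{x\in R(\la)}x .
\end{equation}
Here and below the geometric tail is summed by $(1-q_2)\sum_{j>n}q_2^{j-1}=q_2^n$. To see the
second equality, write $S_\la=x_1+\sum_{j\ge2}(x_j-q_2x_{j-1})$. The $j$-th term vanishes
unless $\la_{j-1}>\la_j$, and then it accounts for the addable box of row $j$ and the
removable box of row $j-1$. The surviving monomials are distinct. Adding a box $x$ changes
$S_\la$ by $-Px$. Since $S_\emptyset=1$, this gives
\begin{equation}\label{S2}
S_\la=1-P\sum_{x\in\la}x,\qquad \rk S_\la=1,\qquad\det S_\la=1.
\end{equation}

The module $\F^{(0,1)}_u$ of \cite[\S3.2]{KO} has a basis $\ket\la$ on which $C=1$,
$\psi^\pm_0=\gamma^{\mp1}$ and
\begin{gather}
\al_m\ket\la=\frac{1-q_3^m}{m}(uS_\la)^{(m)}\ket\la,\qquad\text{so that}\quad
K^+(z)\ket\la=\gamma^{-1}\theta_p[(q_3-1)uS_\la/z]\,\ket\la,\label{cartan}\\
E(z)\ket\la=\sum_{x\in A(\la)}e_{\la,x}\,\delta(ux/z)\ket{\la+x},\qquad
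F(z)\ket\mu=\sum_{x\in R(\mu)}f_{\mu-x,x}\,\delta(ux/z)\ket{\mu-x}.\notag
\end{gather}
For $x=x_i\in A(\la)$ and $l=\ell(\la+x)$, the coefficients are
\begin{align*}
e_{\la,x}&=(1-t)\frac{(pt/q;p)_\infty(p/t;p)_\infty}{(p;p)_\infty(p/q;p)_\infty}
\prod_{j<i}\frac{\theta_p(tx/x_j)\,\theta_p(qx/tx_j)}{\theta_p(qx/x_j)\,\theta_p(x/x_j)},\\
f_{\la,x}&=\frac{1-t^{-1}}{\gamma}\frac{(pq/t;p)_\infty(pt;p)_\infty}{(p;p)_\infty(pq;p)_\infty}
\prod_{j=i+1}^{l}\frac{\theta_p(x_j/tx)}{\theta_p(x_j/qx)}
\prod_{j=i+1}^{l+1}\frac{\theta_p(tx_j/qx)}{\theta_p(x_j/x)} .
\end{align*}

Let us cut $S_\la$ at the row of $x$:
\begin{equation}\label{cut}
S_\la/x=U+(1-q_2)+L,\qquad U=(1-q_2)\sum_{j<i}x_j/x,\qquad L=(1-q_2)\sum_{j>i}x_j/x .
\end{equation}
Then $S_{\la+x}/x=U+q(1-q_2)+L$. Also $\rk U=0$, $\rk L=1$ and $\det L=q^{-\la_i}t^{-1}$.
The monomials $q^at^b$ of $U$ have $a\ge1$, $b\ge0$, and those of $L$ have $a\le0$,
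$b\le-1$. So none of $U,L,q_3U,q_3L$ has a constant term.

The product over $j$ in $e_{\la,x}$ is $\theta_p[(q_3^{-1}-1)\bar U]$, which equals
$\theta_p[(q_3-1)U]$ by \eqref{inv}. The products in $f_{\la,x}$ form $\theta_p[(q_3-1)L]$.
The two ratios of infinite products are $\rho^+[1-q_2]$ and $\rho^-[1-q_2]$. Thus
\eqref{rho} gives
\begin{equation}\label{ef}
\begin{aligned}
e_{\la,x}&=\La[t+(q_3-1)U]\;\rho^+[U+1-q_2]\;\rho^-[U],\\
\gamma f_{\la,x}&=\La[q_2+(q_3-1)L]\;\rho^+[L]\;\rho^-[1-q_2+L].
\end{aligned}
\end{equation}

\subsection{The one-box rule}

For $\Box=(r,k)$ let $a_\nu(\Box)=\nu_r-k$ and $\ell_\la(\Box)=\la'_k-r$. Define
\[
H_{\la\nu}=\sum_{\Box\in\la}q^{a_\nu(\Box)}t^{\ell_\la(\Box)+1},\qquad
H_\la=H_{\la\la},\qquad \cT_{\la\nu}=H_{\nu\la}+q_3\bar H_{\la\nu}.
\]
Then $\bar\cT_{\la\nu}=\cT_{\nu\la}/q_3$ and $\rk\cT_{\la\nu}=|\la|+|\nu|$. The Nekrasov
function and its theta analogue are, by definition,
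$N_{\la\nu}(z)=\La[z\cT_{\la\nu}]$ and $N^\theta_{\la\nu}(z;Q)=\theta_Q[z\cT_{\la\nu}]$.

\begin{lem}\label{lem:box}
Let $\mu=\la+x$ with $x$ in row $i$. For any partition $\nu$, with
$x^\nu_j=q_1^{\nu_j}q_2^{j-1}$,
\[
H_{\mu\nu}-H_{\la\nu}=\frac{q_3}{x}\Bigl(x^\nu_i+(1-q_2)\sum_{j<i}x^\nu_j\Bigr),\qquad
\bar H_{\nu\mu}-\bar H_{\nu\la}=\frac1x\Bigl(-q_2x^\nu_i+(1-q_2)\sum_{j>i}x^\nu_j\Bigr).
\]
\end{lem}

\begin{proof}
In the first difference the new box contributes $q^{\nu_i-\la_i-1}t=q_3x^\nu_i/x$. For each
$j<i$, the leg of the box $(j,\la_i+1)$ grows by one, and this contributes
$q^{\nu_j-\la_i-1}t^{i-j}(t-1)=q_3(1-q_2)x^\nu_j/x$. No other term changes.

In $H_{\nu\mu}-H_{\nu\la}$ only the arms in row $i$ change, so this difference is
$x(q-1)\sum_{k=1}^{\nu_i}q^{-k}t^{\nu'_k}$. For $j\ge i$, the columns with $\nu'_k=j$ are
those with $\nu_{j+1}<k\le\nu_j$. They contribute
$xt^j(q^{-\nu_{j+1}}-q^{-\nu_j})=x(1/x^\nu_{j+1}-t/x^\nu_j)$. Now apply the bar and sum over
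$j\geq i$.
\end{proof}

\begin{cor}
With $\mu=\la+x$ and $U,L$ as in \eqref{cut}, and for all $\nu$,
\begin{gather}
H_\mu-H_\la=q_3U+\bar L,\label{dH}\\
S_\la\bar S_\nu=1-P\,\cT_{\la\nu}.\label{tan}
\end{gather}
\end{cor}

\begin{proof}
The lemma gives $H_{\mu\mu}-H_{\la\mu}=t+q_3U$ and $H_{\la\mu}-H_{\la\la}=-t+\bar L$, whence
\eqref{dH}. It also gives $\cT_{\mu\nu}-\cT_{\la\nu}=x\bar S_\nu$. Since $S_\mu=S_\la-Px$,
the sum $S_\la\bar S_\nu+P\cT_{\la\nu}$ does not depend on $\la$. The bar exchanges $\la$
and $\nu$ in this sum, so it does not depend on $\nu$ either. It equals $1$ for
$\la=\nu=\emptyset$.
\end{proof}

Formula \eqref{tan} is the known arm--leg formula for the tangent character of the
instanton moduli space \cite{NY,AK}.

\section{The Vertex Operators}

In our notation the normalizing factors of \cite{KO} are
\begin{gather*}
c_\la=\La[H_\la],\qquad c'_\la=\La[H_\la/q_3],\qquad
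c_\la(p)=\theta_p[H_\la],\qquad c'_\la(p)=\theta_p[H_\la/q_3],\\
N_\la(p)=\prod_{\Box\in\la}\frac{(pq^{a+1}t^{\ell};p)_\infty}{(pq^{a}t^{\ell+1};p)_\infty}
=\rho^-[\bar H_\la],\qquad
N'_\la(p)=\prod_{\Box\in\la}\frac{(pq^{-a}t^{-\ell-1};p)_\infty}{(pq^{-a-1}t^{-\ell};p)_\infty}
=\rho^+[-\bar H_\la],
\end{gather*}
where $a=a_\la(\Box)$ and $\ell=\ell_\la(\Box)$. By \eqref{rho} with $X=H_\la/q_3$,
\begin{equation}\label{ketp}
\ket\la':=\frac{c_\la(p)}{c'_\la(p)}\ket\la=\frac{c_\la N'_\la(p)}{c'_\la N_\la(p)}\ket\la .
\end{equation}

\subsection{The type I vertex operator}

Put $V_\la=V[uS_\la]$. By \eqref{S2}, $V_\la=\no{V[u]\prod_{x\in\la}\tF(ux)}$.

\begin{lem}\label{lem:red}
A map $\Phi:\F^{(1,N+1)}_{-uv}\to\F^{(0,1)}_u\otimes\F^{(1,N)}_v$ satisfies
$\Delta(a)\Phi=\Phi a$ for all $a\in\cU_{q,t,p}$ if and only if
$\Phi=\sum_\la w_\la\ket\la\otimes V_\la$ with scalars $w_\la$ such that, whenever
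$\mu=\la+x$,
\begin{align}
e_{\la,x}\,w_\la&=-\vep(ux)\,\La[1+q_3S_\mu/x]\,\rho^+[S_\la/x]\,w_\mu,\label{condE}\\
\gamma f_{\la,x}\,w_\mu&=-\vep(ux)^{-1}\La[1-S_\la/x]\,\rho^-[S_\la/x]\,w_\la.\label{condF}
\end{align}
\end{lem}

\begin{proof}
The central elements act by the same scalars on both sides. By \eqref{cartan}, the relation
for $\al_m$ says that the $\ket\la$-component $O$ of $\Phi$ satisfies
$[O,\al_m]=\frac1m(1-q_3^m)(uS_\la)^{(m)}O$. By \eqref{wick} this holds for $O=V_\la$, and it
determines $O$ from its vacuum matrix element. Hence the relations for the $\al_m$ mean that
$O=w_\la V_\la$.

For $X=uS_\la$, formulas \eqref{wick} and \eqref{PD} give
\begin{align*}
\tE(z)V_\la&=\La[q_3X/z]_\infty\,\no{\tE(z)V_\la}\,,&
V_\la\tE(z)&=\La[z\bar X/q_3]_0\,\no{\tE(z)V_\la}\,,\\
\tF(z)V_\la&=\frac{\La[-q_3X/z]_\infty}{\rho^+[X/z]}\,\no{\tF(z)V_\la}\,,&
V_\la\tF(z)&=\La[-z\bar X]_0\,\rho^-[X/z]\,\no{\tF(z)V_\la}\,.
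\end{align*}
Multiplying the two factors in the left column, we get
$\tK^-(z)V_\la=\rho^+[X/z]^{-1}\no{\tK^-(z)V_\la}$. Since $\rk X=1$ and $\det X=u$, formula
\eqref{inv} gives
\[
-\frac{q_3u}z\La[z\bar X/q_3]=\La[q_3X/z],\qquad -\frac zu\La[-z\bar X]=\La[-X/z].
\]
The prefactors here match those in \eqref{prime}. Therefore \eqref{res} and \eqref{S} yield
\begin{align*}
V_\mu E'(z)-E(z)V_\mu
&=\gamma^N\vep(z)\bigl(\La[q_3uS_\mu/z]_0-\La[q_3uS_\mu/z]_\infty\bigr)\,\no{\tE(z)V_\mu}\\
&=-\sum_{x\in R(\mu)}\delta(ux/z)\,\vep(ux)\,\La[1+q_3S_\mu/x]\,\rho^+[S_{\mu-x}/x]\;K^-(z)V_{\mu-x},
\end{align*}
where we used $\no{\tE(ux)V_\mu}=\no{\tK^-(ux)V_{\mu-x}}$. Next, by \eqref{rho} the eigenvalue
of $K^+(z)$ on $\ket\la$ is
$k_\la(z)=\gamma^{-1}\La[(q_3-1)X/z]_\infty\,\rho^+[X/z]\,\rho^-[X/z]$. Hence
\begin{align*}
V_\la F'(z)-k_\la(z)F(z)V_\la
&=\frac{\rho^-[X/z]}{\gamma\vep(z)}\bigl(\La[-X/z]_0-\La[-X/z]_\infty\bigr)\,\no{\tF(z)V_\la}\\
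&=-\sum_{x\in A(\la)}\delta(ux/z)\,\frac{\La[1-S_\la/x]\,\rho^-[S_\la/x]}{\gamma\vep(ux)}\;V_{\la+x}.
\end{align*}
By \eqref{cop}, the relations for $E$ and $F$ require these two expressions, multiplied by
$w_\mu$ and $w_\la$ respectively, to be
\[
\sum_{x\in R(\mu)}\delta(ux/z)\,e_{\mu-x,x}\,w_{\mu-x}\,K^-(z)V_{\mu-x}\qquad\text{and}\qquad
\sum_{x\in A(\la)}\delta(ux/z)\,f_{\la,x}\,w_{\la+x}\,V_{\la+x}.
\]
Delta functions at distinct points are linearly independent, so these requirements are
\eqref{condE} and \eqref{condF}.
\end{proof}

\begin{thm}\label{thm:Phi}
The operator $\Phi(u)=\sum_\la\ket\la'\otimes\Phi_\la(u)$ with
\[
\Phi_\la(u)=\frac{q^{n(\la')}N_\la(p)}{c_\la}\prod_{x\in\la}\frac{q}{\vep(ux)}\cdot V[uS_\la]
\]
is an intertwiner $\F^{(1,N+1)}_{-uv}\to\F^{(0,1)}_u\otimes\F^{(1,N)}_v$. It is unique up to
a scalar.
\end{thm}

This is \cite[Theorem 4.2]{KO}, where the product over $x\in\la$ is written $t^*(\la,u,v,N)$.

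\begin{proof}
By \eqref{ketp}, $w_\la=q^{n(\la')}N'_\la(p)\,(c'_\la)^{-1}\prod_{x\in\la}q/\vep(ux)$. Let
$\mu=\la+x$ with $x$ in row $i$, so that $n(\mu')-n(\la')=\la_i$. From \eqref{dH} and
\eqref{rho},
\[
\frac{w_\mu}{w_\la}=\frac{q^{\la_i+1}}{\vep(ux)}\,\frac{\rho^-[U]}{\rho^+[L]\,\La[U+\bar L/q_3]}
=-\frac1{\vep(ux)}\,\frac{\rho^-[U]}{\rho^+[L]\,\La[U+q_3L]} .
\]
The second step is \eqref{inv} for $q_3L$, which has rank $1$ and determinant
$q^{-\la_i-1}$. Combining this with \eqref{ef}, we obtain
\begin{align*}
e_{\la,x}\,w_\la/w_\mu&=-\vep(ux)\,\La[t+q_3(U+L)]\;\rho^+[U+1-q_2+L],\\
\gamma f_{\la,x}\,w_\mu/w_\la&=-\vep(ux)^{-1}\La[q_2-U-L]\;\rho^-[U+1-q_2+L].
\end{align*}
By \eqref{cut} we have $U+1-q_2+L=S_\la/x$, $\ t+q_3(U+L)=1+q_3S_\mu/x$ and
$q_2-U-L=1-S_\la/x$. So these are \eqref{condE} and \eqref{condF}. Uniqueness holds because
\eqref{condF} determines every $w_\la$ from $w_\emptyset$.
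\end{proof}

\subsection{The shifted inverse}

Following \cite[\S4.3]{KO}, define $\Phi^*(u)(\ket\la'\otimes\xi)=\Phi^*_\la(u)\xi$ for
$\xi\in\F$, where
\[
\Phi^*_\la(u)=\frac{q^{n(\la')}N'_\la(p)}{c'_\la}
\prod_{x\in\la}\Bigl(-\frac{\gamma\,\vep(ux/p)}{x}\Bigr)\cdot V[-uS_\la/p].
\]
The product over $x\in\la$ is the factor $t(\la,v,u/p,N)$ of \cite{KO}. Only this definition
is used below.

\section{The Affine Quiver $W$-Algebra}

We take the free field description of $W_{p,p^*}(\Gamma(\widehat A_0))$ from \cite{KP}, in
the conventions of \cite[\S5]{KO}. One starts from modes $y_m$ with
\begin{equation}\label{yy}
[y_m,y_n]=-\frac1m\frac{(1-p^{*m})(1-p^{-m})}{(1-q^m)(1-t^{-m})}\delta_{m+n,0}
\end{equation}
and sets $Y(u)=\no{\exp\sum_{m\ne0}y_mu^{-m}}$. For a coupling constant $\fq$, the generating
function is $\sum_\la\fq^{|\la|}\cZ_\la Y_\la(u)$, where
\[
\cZ_\la=\frac{N_{\la\la}(pq/t)}{N_{\la\la}(q/t)},\qquad
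Y_\la(u)=\no{\prod_{x\in A(\la)}Y(ux)\prod_{x\in R(\la)}Y(ux/q_3)^{-1}}\,.
\]

\subsection{Screening currents}

On $\F^{(1,N)}_v$ set
\[
y_m=(1-p^m)b_m,\qquad s^+_m=\gamma^{-m}\frac{P^{(-m)}}{D^{(m)}}b_m,\qquad s^-_m=P^{(-m)}b_m .
\]

\begin{prop}\label{prop:scr}
The $y_m$ satisfy \eqref{yy}, and $Y_\la(u)=V[(1-p^{-1})uS_\la]$. The currents
$x^+(\gamma^{1/2}z)=E(\gamma z)$ and $x^-(\gamma^{1/2}z)=F(z)$ are the screening currents
$\vep(z)^{\pm1}\no{\exp(\pm\sum_{m\neq0}s^\pm_mz^{-m})}$, whose modes satisfy
\begin{align*}
[s^+_m,s^+_{-m}]&=-\frac{P^{(m)}}m\,\frac{1-p^m}{1-p^{*m}},&
[y_m,s^+_{-m}]&=-\gamma^{-m}\frac{1-p^m}m,\\
[s^-_m,s^-_{-m}]&=-\frac{P^{(m)}}m\,\frac{1-p^{*-m}}{1-p^{-m}},&
[y_m,s^-_{-m}]&=-\frac{1-p^{*m}}m .
\end{align*}
\end{prop}

\begin{proof}
The commutators follow from \eqref{wick}, $\bar P=q_3P$ and $\bar D=q_3D$. The formulas for
the currents restate \S\ref{sec:hor}. Finally $Y(u)=V[(1-p^{-1})u]$, and \eqref{S} gives
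$Y_\la(u)$.
\end{proof}

\subsection{The generating function}\label{sec:gen}

\begin{thm}\label{thm:T}
The operator $T(u)=\Phi^*(u)\Phi(u)=\sum_\la\Phi^*_\la(u)\Phi_\la(u)$ is given by
\[
T(u)=\cC\sum_\la\fq^{|\la|}\cZ_\la Y_\la(u),\qquad \fq=p^N\gamma^{-1},\qquad
\cC=\La[-pD/P].
\]
For $|q|,|t|<1$ one has $\cC=(pt;q,t,p)_\infty/(p^2q;q,t,p)_\infty$.
\end{thm}

\begin{proof}
Write $H=H_\la$ and $\cT=\cT_{\la\la}=H+q_3\bar H$. By \eqref{wick} and \eqref{tan},
\[
V[-uS_\la/p]\,V[uS_\la]=\La[-pDS_\la\bar S_\la/P]\,Y_\la(u)=\cC\,\La[pD\cT]\,Y_\la(u).
\]
By definition $N_\la(p)N'_\la(p)=\La[(q_3^{-1}-1)\tau\cT]$. Since
$pD+(q_3^{-1}-1)\tau=p/q_3$, the infinite products cancel:
\[
N_\la(p)N'_\la(p)\,\La[pD\cT]=\La[p\cT/q_3]=N_{\la\la}(pq/t).
\]
Finally $\prod_{x\in\la}x=q^{n(\la')}t^{-n(\la)}$ and $\det H=q^{n(\la')}t^{n(\la)+|\la|}$.
By \eqref{inv}, the remaining factors of $\Phi^*_\la(u)\Phi_\la(u)$ are
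\[
\frac{q^{2n(\la')}}{c_\la c'_\la}\prod_{x\in\la}\frac{-q\gamma p^N}{x}
=\fq^{|\la|}\frac{(-1)^{|\la|}\det H}{\La[H+H/q_3]}
=\frac{\fq^{|\la|}}{\La[\bar H+H/q_3]}=\frac{\fq^{|\la|}}{N_{\la\la}(q/t)} .\qedhere
\]
\end{proof}

\noindent{\it Remark.}
The arXiv version of \cite{KO} gives this formula with $\fq=p^{*-1}p^{N-1}\gamma$ and
$\cC=(p^{-1}t;q,t,p)_\infty/(q;q,t,p)_\infty$. These two constants belong to the opposite
order $\sum_\la\Phi_\la(u)\Phi^*_\la(u)$, defined by analytic continuation. Indeed, reversing
the order replaces $pD$ by $p^{-1}D$ in the proof. The prefactor becomes $\La[-p^{-1}D/P]$,
which is the constant of \cite{KO}. The $\la$-th term is multiplied by
\[
\La[(p^{-1}-p)D\cT]=\La[X-\bar X]=(p^*)^{-2|\la|},\qquad X=(1+p^{-1})\cT,
\]
and $p^N\gamma^{-1}(p^*)^{-2}=p^{*-1}p^{N-1}\gamma$. So both orders give the generating
function of the $W$-algebra, and the results below hold for either order with its own
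constants.

\subsection{Higher rank}

For an $M$-tuple of partitions $\vec\la=(\la^1,\dots,\la^M)$ of total size $|\vec\la|$, put
\[
B_{ij}=(p-1)\frac{u_i}{q_3u_j}\cT_{\la^i\la^j},\qquad B=\sum_{i,j=1}^MB_{ij},\qquad
\cZ_{\vec\la}=\La[B]=\prod_{i,j=1}^M
\frac{N_{\la^i\la^j}(pqu_i/tu_j)}{N_{\la^i\la^j}(qu_i/tu_j)} .
\]
Put also $\eta=(1-p^{-1})(1-p^*)$ and $\omega(z)=\La[\eta z/P]$. For $|q|,|t|<1$,
\[
\omega(z)=\frac{(p^{-1}tz;q,t)_\infty(pqz;q,t)_\infty}{(tz;q,t)_\infty(qz;q,t)_\infty}.
\]

\begin{thm}\label{thm:TT}
With $\fq_M=\fq\,p^{1-M}$ and $\cC_M=\cC^M\prod_{i<j}\omega(u_j/u_i)$,
\[
T(u_1)\cdots T(u_M)=\cC_M\sum_{\vec\la}\fq_M^{|\vec\la|}\,\cZ_{\vec\la}\;
\no{Y_{\la^1}(u_1)\cdots Y_{\la^M}(u_M)}\,.
\]
\end{thm}

\begin{proof}
We have $-q_3\eta=(p-1)+q_3(p^{-1}-1)$. Together with \eqref{tan} and
$\bar\cT_{\la\nu}=\cT_{\nu\la}/q_3$, this gives for all $i,j$
\begin{equation}\label{pair}
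\frac{\eta}{P}\frac{u_j}{u_i}\bar S_{\la^i}S_{\la^j}=\frac\eta P\frac{u_j}{u_i}+B_{ji}+\bar B_{ij}.
\end{equation}
For $i<j$, the factor produced by normal ordering $Y_{\la^i}(u_i)Y_{\la^j}(u_j)$ is $\La$ of
the left side, by \eqref{wick}. By \eqref{inv} it equals
$\omega(u_j/u_i)\,p^{-|\la^i|-|\la^j|}\La[B_{ji}+B_{ij}]$. Multiply over $i<j$, and use
Theorem \ref{thm:T} with $\cZ_{\la^i}=\La[B_{ii}]$.
\end{proof}

\section{Instanton Partition Functions}

Let $d$ be the degree operator on $\F$, for which $\al_{-m}$ has degree $m$.

\begin{thm}\label{thm:inst}
With $\cC_{Q,M}=\cC_M\,(Q;Q)_\infty^{-1}\prod_{n\ge1}\prod_{i,j=1}^M\omega(Q^nu_j/u_i)$,
\begin{align*}
\langle0|T(u_1)\cdots T(u_M)\ket0&=\cC_M\sum_{\vec\la}\fq_M^{|\vec\la|}
\prod_{i,j=1}^M\frac{N_{\la^i\la^j}(pqu_i/tu_j)}{N_{\la^i\la^j}(qu_i/tu_j)},\\
\tr_\F Q^d\,T(u_1)\cdots T(u_M)&=\cC_{Q,M}\sum_{\vec\la}\fq_M^{|\vec\la|}
\prod_{i,j=1}^M\frac{N^\theta_{\la^i\la^j}(pqu_i/tu_j;Q)}{N^\theta_{\la^i\la^j}(qu_i/tu_j;Q)} .
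\end{align*}
\end{thm}

\begin{proof}
The first formula is immediate from Theorem \ref{thm:TT}. For the second, consider
$e^{a\xi}e^{b\partial_\xi}$ on $\C[\xi]$. Its diagonal entry at $\xi^n$ is
$\sum_k\binom nk(ab)^k/k!$. The sum of these entries with weights $r^n$ is
$(1-r)^{-1}e^{abr/(1-r)}$. Applying this to each oscillator, with $r=Q^m$, we get
\[
\tr_\F Q^d\,V[X]=\frac1{(Q;Q)_\infty}\La\Bigl[\frac Q{1-Q}\frac{DX\bar X}{P}\Bigr].
\]
Take $X=(1-p^{-1})\sum_iu_iS_{\la^i}$. Summing \eqref{pair} over all $i,j$ gives
$DX\bar X/P=(\eta/P)\sum_{i,j}u_j/u_i+B+\bar B$. The first term contributes the product of
the $\omega(Q^nu_j/u_i)$. By \eqref{inv}, the other two turn $\cZ_{\vec\la}=\La[B]$ into
$\theta_Q[B]$.
\end{proof}

The coefficients of $\fq_M^k$ in the two sums are the fixed point expressions for the
equivariant $\chi_y$ genus (with $y=p$) and the equivariant elliptic genus of the moduli
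space of $U(M)$ instantons of charge $k$. For $M=1$ this space is the Hilbert scheme of $k$
points in $\C^2$. These are the 5d and 6d partition functions of \cite[\S6]{KO}, so a), b)
and c) are proved.

\appendix
\section{The Module Structures}\label{app}

At $p=0$ we have $D_m=1$ and $D_{-m}=C^{2m}$ for $m>0$, and Definition \ref{def:U} gives the
quantum toroidal algebra of \cite{Miki}. We use the known fact that at $p=0$ the formulas of
\S\ref{sec:hor} and \S\ref{sec:ver} define modules over it. These are the standard Fock
modules; see \cite{FHHSY,FJMM} for the first, \cite{FT,FFJMM} for the second, and
\cite[\S2]{AFS} for both. We pass to general $p$ by the dressing procedure of
\cite{JKOS,FHHSY}.

Let $a_m,E^0(z),F^0(z)$ be the operators at $p=0$, and let $p^*=pC^{-2}$. Set
\begin{gather*}
\al_m=a_m,\quad \al_{-m}=a_{-m}/D_m\quad(m>0),\qquad
E(z)=\varphi_-(z)E^0(z),\quad F(z)=F^0(z)\varphi_+(z),\\
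\varphi_-(z)=\exp\Bigl(-\sum_{m>0}\frac{p^{*m}}{1-p^{*m}}a_{-m}z^m\Bigr),\qquad
\varphi_+(z)=\exp\sum_{m>0}\frac{p^m}{1-p^m}a_mz^{-m}.
\end{gather*}
Relations \eqref{r1} and \eqref{r2} follow by substitution. Moving $\varphi_-$ to the left
and $\varphi_+$ to the right cancels the factors $g$ in $J^\pm_n$, so \eqref{r4} reduces to
the case $p=0$. In $F(w)E(z)$ the same moves produce three scalar factors. In their
logarithms the coefficients of $\kappa_m(z/w)^m/m$ add up to
\[
\frac{p^{*m}(p^m-p^{*m})}{(1-p^m)(1-p^{*m})}+\frac{p^{*m}}{1-p^{*m}}-\frac{p^{*m}}{1-p^m}=0 .
\]
Hence $[E(z),F(w)]=\varphi_-(z)[E^0(z),F^0(w)]\varphi_+(w)$, which is \eqref{r3}.

At level $(1,N)$ the dressed currents are those of \S\ref{sec:hor}, because
$D-1=(1-q_3^{-1})\tau$ and $D^{-1}-1=(1-q_3)p^*/(1-p^*)$.

At level $(0,1)$, $\varphi_\pm(z)$ acts on $\ket\mu$ by $\rho^\pm[uS_\mu/z]$. So for
$\mu=\la+x$ the dressing multiplies the $p=0$ values of $e_{\la,x}$ and $f_{\la,x}$ by
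$\rho^-[S_\mu/x]$ and $\rho^+[S_\mu/x]$. Here $S_\mu/x=U+q(1-q_2)+L$, and
$\rho^\pm[q(1-q_2)]=\rho^\mp[1-q_2]$ by \eqref{rho}. Comparing with \eqref{ef}, the dressed
coefficients are $r\,e_{\la,x}$ and $r^{-1}f_{\la,x}$ with $r=\rho^-[L]/\rho^+[U]$. By
\eqref{dH} and \eqref{rho}, $r=N_\mu(p)/N_\la(p)$. In the basis $N_\la(p)\ket\la$ the dressed
module is therefore given by the formulas of \S\ref{sec:ver}.

\end{document}
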